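\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,mathtools,fullpage,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ntr}{\overline{\tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nin}{n_{\mathrm{in}}}
\newcommand{\Nout}{n_{\mathrm{out}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}

\begin{document}
\title{Optimizing the Quantum Value of Bell Inequalities\\ with Provable Guarantees using Sampled Steering}
\author{Claude}
\date{Autonomous unpublished manuscript}
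\maketitle

\begin{abstract}
A Bell inequality with $n_p$ parties, $\Nin$ inputs and $\Nout$ outputs has $(\Nin\Nout)^{n_p}$ coefficients. The batched gradient descent (BGD) optimizer of Xu et al.\ processes all of them in every iteration, and it has no guarantee on the number of iterations or on the result. We give an optimizer whose entire run takes time linear in $\Nin$. With matrix product states, the time is also polynomial in $n_p$. For every game, it returns a strategy that no change of one party's measurements or of one state tensor improves by more than $\eps$. When the inputs are independent, the same method finds the global optimum in local dimension $d$ to within $\eps$, in time independent of $\Nin$. For two parties, the dimension enters the exponent as $d^2$, up to logarithms, compared with $d^{12}$ and $d^4$ for earlier algorithms with such a guarantee. We also show that a random subgame of size independent of $\Nin$ approximately preserves the quantum value in all dimensions at once. For fixed numbers of parties and outputs, $2^{O(\eps^{-2})}$ coefficients suffice to determine this value to within $\eps$, and we prove that $2^{\Omega(\eps^{-1/8})}$ are necessary. All results are analytic.
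\end{abstract}

\tableofcontents

\section{Introduction}
Bell inequalities~\cite{bell} separate the correlations available to entangled parties from those available classically. The size of a violation governs how useful entanglement is for cryptography, randomness generation and coordination without communication~\cite{brunner}. The largest value that quantum strategies can approach is the \textbf{quantum value} $\omega_q$. No algorithm approximates it for all inequalities~\cite{mipre}, so in practice one fixes the local dimension $d$ and searches for the best value $\omega_q^{(d)}$ in that dimension.

The standard search is the see-saw method~\cite{werner}. Xu et al.~\cite{xu} recently introduced batched gradient descent (BGD), which avoids the Bell operator and reaches games with over a thousand inputs or with thirteen parties. Two limitations remain. Each iteration contracts the full coefficient tensor, at a cost of order $(\Nin\Nout)^{n_p}d$. There is also no bound on how long the search takes or how far from the optimum it stops.

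A separate line of work gives global guarantees for two parties with independent inputs. Jee et al.~\cite{jee} and Zeiss et al.~\cite{zeiss} approximate $\omega_q^{(d)}$ to within $\eps$ by semidefinite programs (SDPs). Their sizes are exponential in $d^{12}/\eps^2$ and $d^4/\eps^2$ respectively, with further logarithms of the game size in the exponent.

In this paper we improve on both approaches with one tool. When all parties but one measure, they steer the remaining system to a random state. We show that $O(d\log(d\Nout)/\eps^2)$ such states determine a near-optimal measurement for the remaining party, whatever the numbers of inputs and parties. This leads to the following results.
\begin{enumerate}
\item For every game, we reach an approximate local optimum over general measurements in total time linear in $\Nin$. With matrix product states, the time is polynomial in $n_p$ (Theorem~\ref{thm:local}).
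\item For independent inputs and any number of parties, we reach the global optimum in dimension $d$ to within $\eps$, in time independent of $\Nin$. The exponent is smaller than both of those above (Theorem~\ref{thm:global}).
\item For independent inputs, any optimizer may be run on a random subgame whose size depends on neither $\Nin$ nor $d$ (Theorem~\ref{thm:sub}). Without a bound on $d$, this size must be exponential in a power of $1/\eps$ (Theorem~\ref{thm:lower}).
\end{enumerate}

Section~\ref{sec:prelim} gives definitions and reviews earlier optimizers. Section~\ref{sec:opt} presents the optimizer for general games, and Section~\ref{sec:free} treats independent inputs. Section~\ref{sec:eval} compares costs, and Section~\ref{sec:disc} lists open questions. The proofs are in Appendices~\ref{app:local} to~\ref{app:lower}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Nonlocal games}
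\begin{dfn}
A \textbf{nonlocal game} $G=(\V,\pi)$ has $n_p\ge2$ parties, each with at most $\Nin$ inputs and with $\Nout\ge2$ outputs. The input tuple $\bs$ is drawn from $\pi$, and the output tuple $\ba$ earns utility $\V(\ba|\bs)\in[-1,1]$. The game is \textbf{free} if $\pi$ is the product of its marginals $\pi_i$.
\end{dfn}
Every Bell functional takes this form after rescaling. All errors below are additive in this normalization, with $0<\eps<1$.

\paragraph{Quantum strategies.}
A strategy of local dimension $d$ consists of a unit vector $\psi\in(\C^d)^{\otimes n_p}$ and a POVM $(M^{(i)}_{a|s})_a$ for each party $i$ and input $s$. Its expected utility is
\[
J=\bra\psi\B\ket\psi,\qquad \B=\E_{\bs\sim\pi}\,\B_{\bs},\qquad
\B_{\bs}=\sum_{\ba}\V(\ba|\bs)\bigotimes_i M^{(i)}_{a_i|s_i}.
\]
Note that $\norm{\B_{\bs}}\le1$. The maximum of $J$ is $\omega_q^{(d)}$. The classical value is $\omega_q^{(1)}$, and $\omega_q=\sup_d\omega_q^{(d)}$.

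\paragraph{Cost model.}
A \textbf{query} returns one number $\V(\ba|\bs)$. We assume that we can read the marginals $\pi_i(s)$ and sample from $\pi$ and from $\pi(\cdot|s_i)$. If $\pi$ is given as a table, one preprocessing pass provides this. Time counts arithmetic operations, queries and random draws. Hermitian eigenproblems are treated as polynomial-time operations, as in~\cite{xu}. Maximizing $\sum_a\tr(M_a\Gamma_a)$ over POVMs is a strictly feasible SDP, for which a feasible point within $\eta$ of the optimum can be found deterministically in polynomial time.

\subsection{Existing optimizers for the quantum value}
\paragraph{BGD and see-saw.}
BGD follows exact gradients with respect to a state vector and measurement bases~\cite{xu}. Its measurements are projective, with optional classical post-processing. See-saw optimizes one party's POVMs or the state at a time~\cite{werner}, and we keep this block structure. Xu et al.\ propose tensor networks and sampled gradients as future work, and they review policy-gradient methods that sample the game. Matrix product states have been combined with see-saw for translation-invariant few-body inequalities~\cite{wang}. Our contribution on this side is a complete cost and convergence analysis for arbitrary utility functions.

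\paragraph{SDP hierarchies.}
The hierarchies of~\cite{jee,zeiss} approximate $\omega_q^{(d)}$ for two-party free games through de Finetti theorems. Zeiss et al.\ use steering to reduce the problem to constrained separability. They also give an algorithm that is polynomial in $1/\eps$, with degree of order $(\Nin\Nout d)^2$. That algorithm is preferable to ours for a fixed small game as $\eps\to0$.

\paragraph{Sampling for the classical value.}
Guessing the outputs on a few random inputs and then taking best responses is a standard technique~\cite{akk,ggr}. Aaronson, Impagliazzo and Moshkovitz apply it to free games one party at a time~\cite{aim}. Random subgames are known to preserve the classical value~\cite{bhhs,aim}, and Bernasconi et al.\ obtained a subgame size polynomial in the number of parties~\cite{bernasconi}. Section~\ref{sec:free} follows the outline of these arguments. We know of no earlier subsampling theorem or query lower bound for $\omega_q$ of the kind proved there.

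\section{Sampled Steering Optimizer}\label{sec:opt}
\subsection{Measurement updates}
Fix a strategy, a party $i$ and an input $s$ with $\pi_i(s)>0$. A \textbf{steering sample} $(\bs_{-i},\ba_{-i},\sigma)$ is generated as follows. Draw the other inputs $\bs_{-i}$ from $\pi(\cdot|s)$, draw the other outputs $\ba_{-i}$ by the Born rule, and let $\sigma$ be the resulting density matrix of party $i$. With $\Nout$ queries we obtain the numbers $v_a=\V(a,\ba_{-i}|s,\bs_{-i})$. Then
\begin{equation}\label{eq:linear}
J=\sum_s\pi_i(s)\sum_a\tr\big(M^{(i)}_{a|s}\Gamma_{s,a}\big),\qquad \Gamma_{s,a}=\E[v_a\sigma].
\end{equation}
We replace each $\Gamma_{s,a}$ by a sample mean. To optimize the resulting objective safely, we need its error to be small for all POVMs at once. For a tuple $\Delta=(\Delta_a)$ of Hermitian matrices, define
\[
\norm{\Delta}_*=\max_{\text{POVM }M}\Big|\sum_a\tr(M_a\Delta_a)\Big|.
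\]

\begin{lem}[Steering lemma]\label{lem:steer}
Let $(v,\sigma)$ be a random pair, where $v\in[-1,1]^{\Nout}$ and $\sigma$ is a Hermitian $d\times d$ matrix of trace norm at most $b$. Let $\Gamma_a=\E[v_a\sigma]$, and let $\widehat\Gamma_a$ be the corresponding mean over $N$ independent copies. Then
\[
\E\norm{\widehat\Gamma-\Gamma}_*\le b\sqrt{\frac{32\,d\ln(2d\Nout)}{N}}.
\]
\end{lem}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

A POVM has about $\Nout d^2$ parameters, yet the sample size is nearly linear in $d$ and logarithmic in $\Nout$. Linear dependence on $d$ is known from work on learning measurements~\cite{cheng,banchi}. We also need the logarithmic dependence on $\Nout$, and in Section~\ref{sec:free} we need to allow matrices $\sigma$ that are not positive.

\subsection{State updates}
We allow two representations of the state. An unrestricted vector forms a single \textbf{state block}, and we set $D=d^{n_p}$. A matrix product state (MPS) of bond dimension $\chi$ has amplitudes $A_1^{r_1}\cdots A_{n_p}^{r_{n_p}}$, where the matrices have size at most $\chi\times\chi$. Each tensor $(A_i^r)_r$ is then a state block, and we set $D=d\chi^2$.

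For each block there is an isometry $\Lambda$, defined on $\C^{D'}$ with $D'\le D$, whose range contains all states obtainable by changing that block. For an unrestricted vector, $\Lambda=I$. For an MPS, $\Lambda$ comes from the mixed canonical form, and every vector in its range is again an MPS of bond dimension $\chi$~\cite{schollwock}. The best vector in the range is given by a top eigenvector of $\Lambda^\dagger\B\Lambda$.

To estimate this matrix, draw $\bs\sim\pi$ and a uniformly random basis vector $e$ of $\C^{D'}$. Draw $\ba$ by the Born rule in the state $\Lambda e$, and form
\begin{equation}\label{eq:Y}
Y=D'\,\V(\ba|\bs)\,\frac{E_{\ba|\bs}}{\tr E_{\ba|\bs}},\qquad
E_{\ba|\bs}=\Lambda^\dagger\Big(\bigotimes_iM^{(i)}_{a_i|s_i}\Big)\Lambda .
\end{equation}
This is an unbiased estimate of $\Lambda^\dagger\B\Lambda$, and it uses one query.

\subsection{Objective and optimization}
The \textbf{blocks} of a strategy are its state blocks and, for each party, the collection of all that party's POVMs.

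\begin{dfn}
A strategy is \textbf{$\eps$-stable} if no replacement of a single block, followed by normalization of the state, increases $J$ by more than $\eps$.
\end{dfn}
The replacement can be arbitrarily large, and it ranges over all POVMs.

Given a starting strategy and a failure probability $\delta$, set $\eta=\eps/10$, $T=\lfloor4/\eps\rfloor+1$ and $\delta'=\delta/(2n_pT)$. The optimizer runs at most $T$ of the following rounds, each with fresh samples.
\begin{enumerate}
\item For each party and each input of positive probability, estimate $\Gamma_s$ from
\[
N=\big\lceil\eta^{-2}\big(128\,d\ln(2d\Nout)+8\ln(1/\delta')\big)\big\rceil
\]
steering samples. Propose a POVM that is within $\eta$ of optimal for the estimate.
\item For each state block, average $N'=\lceil4D\eta^{-2}\ln(2D/\delta')\rceil$ copies of $Y$, and propose a top eigenvector.
\item For each block, use its estimated objective to compute the gain of the proposal over the current choice. If every gain is below $7\eta$, stop. Otherwise apply the proposal with the largest gain.
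\end{enumerate}

\begin{thm}[General games]\label{thm:local}
For every game and starting strategy, the optimizer makes
\[
O\!\left(\frac{n_p\,(\Nin\Nout d+D)}{\eps^3}\,\log\frac{n_p\Nout D}{\eps\delta}\right)
\]
queries and takes time $\Nin\cdot\poly(n_p,\Nout,D,1/\eps,\log(1/\delta))$. With probability at least $1-\delta$, it returns an $\eps$-stable strategy that is at least as good as the starting one, together with its expected utility to within $\eps/10$.
\end{thm}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

\section{Global Optimizers for Free Games}\label{sec:free}
An efficient global guarantee requires some assumption, because even $\omega_q^{(1)}$ is NP-hard to approximate~\cite{pcp}. We now assume that the game is free.

\subsection{Fixed dimension}
In a free game, the distribution of a steering sample does not depend on the input of the party being updated. One list of samples therefore determines that party's measurements for all inputs. We show that each steered state can be rounded without bias to a matrix described by $O(d)$ bits. There are then few enough lists to try them all. Define
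\begin{equation}\label{eq:L}
L=\frac{n_p^3\,d\,(d+n_p\log\Nout)\log(d\Nout)}{\eps^2}.
\end{equation}

\begin{thm}[Global optimization]\label{thm:global}
There is a randomized algorithm for free games that takes time $\exp(O(L))$ and makes $\Nout^{n_p}\poly(L)$ queries. With probability at least $2/3$, it returns a number within $\eps$ of $\omega_q^{(d)}$ and a strategy of local dimension $d$ with $J\ge\omega_q^{(d)}-\eps$. The state is returned explicitly, and the POVM for any requested input is computed in time $\poly(L,\Nout)$.

A deterministic algorithm achieves the same accuracy in time $\exp(O(L'))$, where $L'$ is obtained from $L$ by replacing $n_p\log\Nout$ with $n_p\log(\Nin\Nout)$.
\end{thm}
\begin{proof}See Appendix~\ref{app:global}.\end{proof}

\subsection{Unrestricted dimension}
Let $\widehat G$ be the \textbf{random subgame} in which each $\pi_i$ is replaced by the empirical distribution of $k$ independent draws from it.

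\begin{thm}[Subsampling]\label{thm:sub}
Let $G$ be free. There is a universal constant $C$ such that the statement below holds
\begin{enumerate}
\item[(a)] for a given $d$, if $k\ge Cn_pL/\eps^2$;
\item[(b)] for all $d$ simultaneously, if $\ln k\ge Cn_p^2\,\Nout^{n_p}\ln(\Nout)/\eps^2$.
\end{enumerate}
There is a random variable $\Delta$, determined by the draws, with $\E\Delta\le\eps$ and
\[
\big|\omega_q^{(d)}(\widehat G)-\omega_q^{(d)}(G)\big|\le\Delta.
\]
Moreover, one best response per party turns any strategy of local dimension $d$ for $\widehat G$ into a strategy for $G$, with the same state and a loss of at most $\Delta$ in expected utility.
\end{thm}

The strategy for $\widehat G$ may come from any optimizer, including BGD. Part (b) also bounds the entanglement that free games require.

\begin{cor}\label{cor:dim}
For all $n_p$, $\Nout$ and $\eps$, there is a dimension $d_0$ such that $\omega_q-\omega_q^{(d_0)}\le\eps$ for every free game, whatever its number of inputs. Hence, for fixed $n_p$, $\Nout$ and $\eps$, a randomized algorithm estimates $\omega_q$ to within $2\eps$ in constant time.
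\end{cor}
\begin{proof}See Appendix~\ref{app:sub} for both statements.\end{proof}

Both hypotheses are needed. Approximating $\omega_q$ to a fixed precision is undecidable for binary-output games with correlated inputs~\cite{cleve}, and for free games with unboundedly many outputs~\cite{natarajan}. The corollary is also nonuniform. No computable function of $(n_p,\Nout,\eps)$ bounds $d_0$, since every game can be rescaled to a free one and such a bound would contradict~\cite{mipre}.

\subsection{A lower bound}
The subgame size in part (a) is polynomial in $1/\eps$, as it is classically. In part (b) it is exponential. No method can remove this difference.

\begin{thm}[Query lower bound]\label{thm:lower}
Suppose a randomized procedure estimates $\omega_q$ to within $\eps$, with probability at least $2/3$, for every two-party game with binary outputs and uniform independent inputs. Then it makes $2^{\Omega(\eps^{-1/8})}$ queries in the worst case as $\eps\to0$. This holds even if it is adaptive and computationally unrestricted.
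\end{thm}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

A subgame is determined by at most $(k\Nout)^{n_p}$ queries. For two parties with binary outputs, the query complexity of $\omega_q$ therefore lies between $2^{\Omega(\eps^{-1/8})}$ and $2^{O(\eps^{-2})}$.

\section{Evaluation}\label{sec:eval}
The comparisons in this section concern proved bounds. We report no numerical experiments.

\paragraph{Comparison with BGD.}
Take two parties, an unrestricted state and $d=\Nout$, which is the default in~\cite{xu}. One BGD iteration reads $\Nin^2\Nout^2$ coefficients. Our whole run makes $\widetilde O(\Nin\Nout^2/\eps^3)$ queries, where $\widetilde O$ hides logarithms. For any fixed $n_p$, $\Nout$, $d$ and $\eps$, the whole run is faster than a single BGD iteration by a factor $\Omega(\Nin^{n_p-1})$.

Along the party axis, take binary inputs and outputs and $d=\chi=2$. This class contains the GHZ strategies that are optimal for the Mermin and MABK benchmarks of~\cite{xu}. A BGD iteration contracts $4^{n_p}$ coefficients. Our run makes $\widetilde O(n_p/\eps^3)$ queries and takes polynomial time.

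\paragraph{Comparison with SDP hierarchies.}
Table~\ref{tab:global} lists the global guarantees for two-party free games. The deterministic algorithm returns a feasible value $\lambda$ with $\lambda\le\omega_q^{(d)}\le\lambda+\eps$, so it certifies an upper bound as the hierarchies do. The load-balancing, jamming, CGLMP network and uniformly random benchmarks of~\cite{xu} are all free.

\begin{table}[ht]
\centering
\caption{Approximating $\omega_q^{(d)}$ to within $\eps$ for two-party free games. The cost is $\exp(O(F/\eps^2))$.}
\label{tab:global}
\begin{tabular}{ll}
\toprule
method & $F$\\
\midrule
Jee et al.~\cite{jee} & $d^{12}\log(d\Nout)\log(d\Nin\Nout)$\\
Zeiss et al.~\cite{zeiss} & $d^{4}\log^2(d\Nin\Nout)$\\
Theorem~\ref{thm:global}, deterministic & $d\,(d+\log(\Nin\Nout))\log(d\Nout)$\\
Theorem~\ref{thm:global}, randomized & $d\,(d+\log\Nout)\log(d\Nout)$\\
\bottomrule
\end{tabular}
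\end{table}

\paragraph{Limitations.}
These gains are asymptotic. We do not claim shorter wall-clock times at the sizes and tolerances tested in~\cite{xu}, and the enumeration in Theorem~\ref{thm:global} is impractical there. Stability is a local property, so a poor starting strategy may already be $\eps$-stable. Additive accuracy is also unsuited to families such as the chained inequalities, whose normalized quantum advantage is of order $1/\Nin$.

\section{Discussion}\label{sec:disc}
At fixed additive accuracy, an optimizer does not need to read the whole coefficient tensor. Sampled steering gives a local guarantee for every game in time linear in the number of inputs. For free games it gives a global guarantee in time independent of that number.

Several questions remain. It is open whether the factor $d^2$ in Table~\ref{tab:global} can be lowered. The powers of $1/\eps$ in Theorems~\ref{thm:sub}(b) and~\ref{thm:lower} do not match, and we do not know whether part (b) must be exponential in $\Nout$. In practice, one could use sampled updates to approach a good strategy and finish with exact BGD steps. Whether this saves time has to be tested numerically.

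\begin{thebibliography}{99}\small
\bibitem{bell} J. S. Bell. On the Einstein Podolsky Rosen paradox. \emph{Physics} 1, 195 (1964).
\bibitem{brunner} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani and S. Wehner. Bell nonlocality. \emph{Rev. Mod. Phys.} 86, 419 (2014).
\bibitem{mipre} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{werner} R. F. Werner and M. M. Wolf. Bell inequalities and entanglement. arXiv:quant-ph/0107093.
\bibitem{xu} X. Xu, P. Zhu, W. Li, P. Pocreau, D. Ding and D. Ding. Efficiently optimizing the quantum value of Bell inequalities using batched gradient descent. arXiv:2610.01699.
\bibitem{jee} H. H. Jee, C. Sparaciari, O. Fawzi and M. Berta. Quasi-polynomial time algorithms for free quantum games in bounded dimension. arXiv:2005.08883.
\bibitem{zeiss} J. A. Zeiss, G. Kossmann, O. Fawzi and M. Berta. Approximating fixed size quantum correlations in polynomial time. arXiv:2507.12302.
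\bibitem{wang} Z. Wang, S. Singh and M. Navascu\'es. Entanglement and nonlocality in infinite 1D systems. arXiv:1608.03485.
\bibitem{akk} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. STOC 1995.
\bibitem{ggr} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 653 (1998).
\bibitem{aim} S. Aaronson, R. Impagliazzo and D. Moshkovitz. AM with multiple Merlins. arXiv:1401.6848.
\bibitem{bhhs} B. Barak, M. Hardt, T. Holenstein and D. Steurer. Subsampling mathematical relaxations and average-case complexity. SODA 2011.
\bibitem{bernasconi} M. Bernasconi, M. Castiglioni, A. Celli, G. Farina and G. Malavolta. A subsampling theorem for constraint satisfaction problems with large arity. arXiv:2608.00203.
\bibitem{cheng} H.-C. Cheng, M.-H. Hsieh and P.-C. Yeh. The learnability of unknown quantum measurements. arXiv:1501.00559.
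\bibitem{banchi} L. Banchi, J. Pereira and S. Pirandola. Generalization in quantum machine learning: a quantum information perspective. arXiv:2102.08991.
\bibitem{schollwock} U. Schollw\"ock. The density-matrix renormalization group in the age of matrix product states. \emph{Ann. Phys.} 326, 96 (2011).
\bibitem{pcp} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 501 (1998).
\bibitem{cleve} R. Cleve, E. Culf and A. Taller. XOR games at full tilt: the hardness of binary nonlocal games. arXiv:2607.06876.
\bibitem{natarajan} A. Natarajan and T. Zhang. Quantum free games. arXiv:2302.04322.
\bibitem{tropp} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 1 (2015).
\bibitem{mcdiarmid} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics} (1989).
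\bibitem{ferris} A. J. Ferris and G. Vidal. Perfect sampling with unitary tensor networks. \emph{Phys. Rev. B} 85, 165146 (2012).
\bibitem{alon} N. Alon and B. Klartag. Optimal compression of approximate inner products and dimension reduction. FOCS 2017.
\bibitem{ogawa} T. Ogawa and H. Nagaoka. Strong converse to the quantum channel coding theorem. \emph{IEEE Trans. Inf. Theory} 45, 2486 (1999).
\bibitem{potechin} A. Potechin. A note on amortized branching program complexity. CCC 2017.
\bibitem{kitaev} A. Kitaev, A. Shen and M. Vyalyi. \emph{Classical and Quantum Computation}. AMS (2002).
\end{thebibliography}

\appendix

\section{Analysis of the Sampled Steering Optimizer}\label{app:local}
Throughout the appendices we write $m=\Nout$. We use the following forms of the matrix Khintchine and Bernstein inequalities~\cite{tropp} and of McDiarmid's inequality~\cite{mcdiarmid}.
\begin{enumerate}
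\item[(K)] For Hermitian $n\times n$ matrices $H_j$ and independent uniform signs $\xi_j$,
\[
\E\Big\Vert\sum_j\xi_jH_j\Big\Vert\le\Big(2\ln(2n)\,\Big\Vert\sum_jH_j^2\Big\Vert\Big)^{1/2}.
\]
\item[(B)] Let $Y$ be a random Hermitian $n\times n$ matrix with $\norm Y\le b$ and $\norm{\E Y^2}\le b$. For $0<\eta\le1$, the mean of $N$ independent copies differs from $\E Y$ by more than $\eta$ in norm with probability at most $2n\exp(-N\eta^2/(4b))$.
\item[(M)] Let $Z$ be a function of independent variables, and suppose that changing the $j$-th variable changes $Z$ by at most $c_j$. Then $\Pr[Z>\E Z+t]\le\exp(-2t^2/\sum_jc_j^2)$.
\end{enumerate}

\subsection{Proof of the steering lemma}
By scaling, assume $b=1$. Denote the samples by $(v_j,\sigma_j)$. Symmetrization gives
\[
\E\norm{\widehat\Gamma-\Gamma}_*\le\frac2N\,\E\norm{X}_*,\qquad X_a=\sum_{j=1}^N\xi_jv_{j,a}\sigma_j .
\]
Condition on the samples and set
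\[
P=\frac Nd\,I+\sum_j|\sigma_j|,\qquad H_j=\bigoplus_{a=1}^m v_{j,a}\,P^{-1/2}\sigma_jP^{-1/2}.
\]
Then $\tr P\le2N$. Since $P^{-1}\preceq(d/N)I$ and $\sigma_j^2\preceq|\sigma_j|$, each diagonal block of $\sum_jH_j^2$ is at most
\[
P^{-1/2}\Big(\sum_j\sigma_jP^{-1}\sigma_j\Big)P^{-1/2}
\preceq\frac dN\,P^{-1/2}\Big(\sum_j|\sigma_j|\Big)P^{-1/2}\preceq\frac dN\,I .
\]
By (K), the norm $\lambda=\norm{\sum_j\xi_jH_j}$ has mean at most $\sqrt{2d\ln(2dm)/N}$.

For every $a$ we have $-\lambda P\preceq X_a\preceq\lambda P$. Hence every POVM satisfies
\[
\Big|\sum_a\tr(M_aX_a)\Big|\le\lambda\sum_a\tr(M_aP)=\lambda\tr P\le2N\lambda .
\]
Thus $\E\norm{\widehat\Gamma-\Gamma}_*\le4\,\E\lambda$, which is the claimed bound.\qed

\subsection{Proof of Theorem~\ref{thm:local}}
Condition on the strategy at the start of a round. Call the estimate for a block \emph{accurate} if it is within $\eta$ of the true objective for every choice of that block.

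\paragraph{Measurement blocks.}
By~\eqref{eq:linear}, the error for party $i$ is at most $Z=\sum_s\pi_i(s)\norm{\widehat\Gamma_s-\Gamma_s}_*$. Lemma~\ref{lem:steer} gives $\E Z\le\eta/2$. One sample for input $s$ changes $Z$ by at most $2\pi_i(s)/N$, and the squares of these bounds sum to at most $4/N$. By (M),
\[
\Pr[Z>\eta]\le e^{-N\eta^2/8}\le\delta'.
\]

\paragraph{State blocks.}
In~\eqref{eq:Y}, the matrices $E_{\ba|\bs}$ form a POVM for each $\bs$. Given $\bs$, the outcome $\ba$ has probability $\tr(E_{\ba|\bs})/D'$. Therefore $\E Y=\Lambda^\dagger\B\Lambda$. Also $\norm Y\le D'$, and the inequality $E^2\preceq(\tr E)E$ for $E\succeq0$ gives
\[
\E Y^2\preceq D'\,\E_{\bs}\sum_{\ba}E_{\ba|\bs}=D'I .
\]
By (B), the estimate is accurate except with probability $\delta'$.

\paragraph{Convergence.}
There are at most $2n_p$ blocks and $T$ rounds. With probability at least $1-\delta$, all estimates are therefore accurate. Assume this event.

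An accepted proposal has estimated gain at least $7\eta$, so its true gain is at least $5\eta=\eps/2$. Since $J\in[-1,1]$, at most $\lfloor4/\eps\rfloor$ proposals are accepted, and the stopping rule applies by round $T$. In that round, each proposal is within $\eta$ of optimal for its estimate and has estimated gain below $7\eta$. Any replacement of a block thus has true gain below $7\eta+\eta+2\eta=\eps$. Each estimate from the last round also gives the final $J$ to within $\eta$.

\paragraph{Cost.}
The number of queries is at most $Tn_p(\Nin mN+N')$, which is the stated bound. In either representation of the state, a matrix element of a product operator can be computed in time $\poly(n_p,D)$. Probabilities of partial outcomes are such matrix elements, so outputs can be drawn one party at a time, as in~\cite{ferris}. The entries of $\sigma$ and $E_{\ba|\bs}$ are computed in the same way. Each round also solves at most $n_p\Nin$ SDPs and $n_p$ eigenproblems, whose sizes do not depend on $\Nin$. This gives the time bound.\qed

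\section{Proof of the Global Guarantee}\label{app:global}
\subsection{Unbiased rounding}
We use randomized rounding to a lattice, a standard device in sketching (see, e.g.,~\cite{alon}). Because the rounding is unbiased, the lattice need not depend on $\eps$.

\begin{lem}\label{lem:round}
There is an explicit set $\mathcal D$ of $e^{O(d)}$ Hermitian matrices, each of trace norm at most $4$, such that every $d\times d$ density matrix is the mean of a distribution on $\mathcal D$.
\end{lem}
\begin{proof}
Let $q=\lceil\sqrt{2d}\rceil$. Let $\mathcal U$ consist of the vectors in $\C^d$ of norm at most $2$ whose $2d$ real coordinates are multiples of $1/q$. The cubes of side $1/q$ centered at these vectors have disjoint interiors and lie in the ball of radius $5/2$. Since $q^2\le8d$, comparing volumes gives
\[
|\mathcal U|\le q^{2d}\,\frac{(25\pi/4)^d}{d!}\le(50\pi e)^d .
\]
Set $\mathcal D=\{(uw^\dagger+wu^\dagger)/2:u,w\in\mathcal U\}$.

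By the spectral theorem it suffices to represent $\phi\phi^\dagger$ for a unit vector $\phi$. Round each real coordinate of $\phi$ at random to an adjacent multiple of $1/q$, preserving its mean. The result is within $\sqrt{2d}/q\le1$ of $\phi$, so it lies in $\mathcal U$. Two independent roundings $u,w$ satisfy $\E\,uw^\dagger=\phi\phi^\dagger$.
\end{proof}

\subsection{Records}\label{app:records}
For an accuracy $\eta$, let $N=\lceil512\,d\ln(2dm)/\eta^2\rceil$. A \textbf{record} for party $i$ is a list of $N$ triples $(\bs^j_{-i},\ba^j_{-i},\sigma_j)$ with $\sigma_j\in\mathcal D$. We write it as $(y,g)$, where $y$ lists the inputs and the \textbf{guess} $g$ lists the outputs and matrices. The number $K$ of guesses satisfies
\begin{equation}\label{eq:K}
\ln K=O\big(N(d+n_p\log m)\big).
\end{equation}
For each input $s$ of party $i$, a record defines
\[
\widehat\Gamma_{s,a}=\frac1N\sum_j\V(a,\ba^j_{-i}|s,\bs^j_{-i})\,\sigma_j .
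\]
Its \textbf{decoded POVM} at $s$ is the output of a fixed deterministic solver that maximizes $\sum_a\tr(M_a\widehat\Gamma_{s,a})$ to within $\eta$. Decoding uses only the record and $\V$.

A strategy generates a random record: draw $N$ steering samples and round each state independently by Lemma~\ref{lem:round}. As the game is free, the law of the record does not depend on $s$. The law of $y$ does not depend on the strategy either. Rounding preserves $\E[v_a\sigma]$, so Lemma~\ref{lem:steer} with $b=4$ gives
\begin{equation}\label{eq:record}
\E\norm{\widehat\Gamma_s-\Gamma_s}_*\le\eta\qquad\text{for every }s.
\end{equation}
By~\eqref{eq:linear}, replacing party $i$'s POVMs with the decoded ones lowers $J$ by at most $\eta+2\sum_s\pi_i(s)\norm{\widehat\Gamma_s-\Gamma_s}_*$. The expected loss is thus at most $3\eta$.

\subsection{Proof of Theorem~\ref{thm:global}}
Take $\eta=\eps/(54n_p)$, so that $\ln K^{n_p}=O(L)$ by~\eqref{eq:K}. The algorithm draws independent input lists $y_1,\dots,y_{n_p}$ and enumerates all tuples of guesses $\mathbf g=(g_1,\dots,g_{n_p})$. Each tuple specifies all the POVMs by decoding. Let $\B(\mathbf g)$ be their Bell operator, and let $\lambda(\mathbf g)\le\omega_q^{(d)}$ be its largest eigenvalue.

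\paragraph{A good guess exists.}
For the analysis, start from an optimal strategy in dimension $d$. For $i=1,\dots,n_p$ in turn, generate a record for party $i$ from the current strategy and install the decoded POVMs. The total expected loss is at most $3n_p\eta=\eps/18$.

The input lists in this process have the same joint law as those drawn by the algorithm. The final POVMs are those of some tuple $\mathbf g$, so the final utility is at most $\max_{\mathbf g}\lambda(\mathbf g)$. Hence the nonnegative variable $\omega_q^{(d)}-\max_{\mathbf g}\lambda(\mathbf g)$ has mean at most $\eps/18$. By Markov's inequality, it is at most $\eps/3$ with probability at least $5/6$.

\paragraph{Selecting a guess.}
The algorithm draws $R=\lceil36\eps^{-2}\ln(12\,d^{n_p}K^{n_p})\rceil$ fresh tuples $\bs\sim\pi$. For each $\mathbf g$, it averages the operators $\B_{\bs}$ over these tuples to obtain $\widehat\B(\mathbf g)$. By (B) with $b=1$ and a union bound, with probability at least $5/6$,
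\[
\norm{\widehat\B(\mathbf g)-\B(\mathbf g)}\le\eps/3\qquad\text{for all }\mathbf g.
\]
The algorithm returns the tuple for which $\widehat\B(\mathbf g)$ has the largest top eigenvalue, together with that eigenvalue and an eigenvector. On the two good events, the eigenvalue lies in $[\omega_q^{(d)}-2\eps/3,\ \omega_q^{(d)}+\eps/3]$. The returned strategy then has $J\ge\omega_q^{(d)}-\eps$.

\paragraph{Cost.}
Each guess takes time $\poly(N,R,m^{n_p},d^{n_p})$, so the total is $\exp(O(L))$. Every query concerns either a fresh tuple or one coordinate of a fresh tuple combined with an entry of some $y_i$. There are at most $R(1+n_pN)m^{n_p}$ distinct queries of this kind.

\paragraph{Deterministic version.}
Enumerate the input lists as well. This gives $\exp(O(L'))$ tuples of records. By the bound on the expected loss, one of them has $\lambda\ge\omega_q^{(d)}-\eps/18$. Computing each Bell operator exactly takes time $\poly(N,(\Nin md)^{n_p})$, which is within the bound.\qed

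\section{Proof of the Subsampling Theorem}\label{app:sub}
\subsection{A dimension-free estimate}
For part (b) we sample the other parties' inputs but keep their measurements as operators. The proof bounds a family of operators by the $p$-th root of the sum of their $p$-th powers, as Ogawa and Nagaoka do~\cite{ogawa}.

\begin{lem}\label{lem:free}
Let $\psi\in\mathcal H\otimes\mathcal H'$ be a unit vector. Let $(Y_a)_{a=1}^m$ be a random tuple of Hermitian operators on $\mathcal H'$ with $\norm{Y_a}\le1$. Let $\widehat Y_a$ be the mean over $\kappa\ge\lceil\ln m\rceil$ independent copies. Then
\[
\E\max_{\text{POVM }M}\Big|\sum_a\bra\psi M_a\otimes(\widehat Y_a-\E Y_a)\ket\psi\Big|\le2e\sqrt{\lceil\ln m\rceil/\kappa}.
\]
\end{lem}
\begin{proof}
Put $q=\lceil\ln m\rceil$, $X_a=\widehat Y_a-\E Y_a$ and $P=(\sum_aX_a^{2q})^{1/(2q)}$. The root is operator monotone, so $\pm X_a\preceq|X_a|\preceq P$. Hence $\pm\sum_aM_a\otimes X_a\preceq I\otimes P$ for every POVM. By Jensen's inequality, the quantity to be bounded is at most
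\[
\E\bra\psi I\otimes P\ket\psi\le\Big(\sum_a\norm{\E X_a^{2q}}\Big)^{1/(2q)} .
\]
Write $\kappa X_a=Z_1+\dots+Z_\kappa$, where the $Z_j$ are independent, centered and of norm at most $2$. Expand the power into words of length $2q$. A word in which some index occurs exactly once has mean zero. Every other word uses at most $q$ indices, so there are at most $\binom\kappa q q^{2q}\le(e\kappa q)^q$ of them. Therefore $\norm{\E X_a^{2q}}\le(4eq/\kappa)^q$. The lemma follows from $m^{1/(2q)}\le\sqrt e$.
\end{proof}

\subsection{Reduction to one party}
Let $G_i$ be the game in which parties $1,\dots,i$ have their empirical distributions $\widehat\pi_1,\dots,\widehat\pi_i$. Thus $G_0=G$ and $G_{n_p}=\widehat G$.

Fix $i$, and let $\tau$ denote a state together with the POVMs of the other parties. Let
\[
f_\tau(s)=\max_M\sum_a\tr(M_a\Gamma_{s,a})
\]
be the best-response value of party $i$ at input $s$. This function is the same in $G_{i-1}$ and $G_i$. Writing $\pi f$ for the mean of $f$ under $\pi$, define
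\[
\Delta_i=\sup_\tau\big|(\widehat\pi_i-\pi_i)f_\tau\big|,\qquad\Delta=\sum_i\Delta_i .
\]
The supremum is over local dimension $d$ in part (a), and over all finite dimensions in part (b).

The optima of $G_{i-1}$ and $G_i$ in dimension $d$ are $\max_\tau\pi_if_\tau$ and $\max_\tau\widehat\pi_if_\tau$. They differ by at most $\Delta_i$. Moreover, a strategy of utility $J$ in $G_i$ has $\widehat\pi_if_\tau\ge J$, so party $i$'s best response achieves at least $J-\Delta_i$ in $G_{i-1}$. Applying this for $i=n_p,\dots,1$ gives the claimed conversion.

It remains to prove $\E\Delta_i\le3\eta$ for $\eta=\eps/(3n_p)$. We condition on $\widehat\pi_1,\dots,\widehat\pi_{i-1}$, which are independent of $\widehat\pi_i$.

\subsection{Proof of part (a)}
Use the records of Appendix~\ref{app:records} for the free game $G_{i-1}$. Each record defines the function
\[
F_{y,g}(s)=\max_M\sum_a\tr(M_a\widehat\Gamma_{s,a})\in[-4,4].
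\]
For the random record generated by $\tau$, inequality~\eqref{eq:record} gives $|f_\tau(s)-\E F_{y,g}(s)|\le\eta$ for all $s$. The law of the record does not depend on $s$, and the law of $y$ does not depend on $\tau$. Hence
\[
\Delta_i\le2\eta+\E_y\max_g\big|(\widehat\pi_i-\pi_i)F_{y,g}\big|.
\]
For fixed $(y,g)$, Hoeffding's lemma shows that $(\widehat\pi_i-\pi_i)F_{y,g}$ is subgaussian with variance parameter $16/k$. The expected maximum over the $K$ guesses is therefore at most $4\sqrt{2\ln(2K)/k}$. This is at most $\eta$ once $k\ge32\ln(2K)/\eta^2$, and that threshold is $O(n_pL/\eps^2)$ by~\eqref{eq:K}.\qed

\subsection{Proof of part (b)}
Here we compress the input $s$ to a short string of signs. Let $\kappa=\lceil4e^2\lceil\ln m\rceil/\eta^2\rceil$. Draw a list $y$ of $\kappa$ independent input tuples $\bs^j_{-i}$ for the other parties. Given $y$ and $s$, draw independent signs $z_j(\ba)\in\{\pm1\}$ with means $\V(\ba|s,\bs^j_{-i})$, one for each $j$ and each output tuple $\ba$. The string $z$ takes $K'=2^{\kappa m^{n_p}}$ values. Its law $p_y(z|s)$ does not depend on $\tau$. Set
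\[
Y_{j,a}=\sum_{\ba_{-i}}z_j(a,\ba_{-i})\bigotimes_{l\ne i}M^{(l)}_{a_l|s^j_l},\qquad
F_\tau(y,z)=\max_M\sum_a\bra\psi M_a\otimes\frac1\kappa\sum_jY_{j,a}\ket\psi .
\]
Then $\norm{Y_{j,a}}\le1$ and $|F_\tau|\le1$. For fixed $s$, the tuples $(Y_{j,a})_a$ are independent and identically distributed. Replacing them by their means turns $F_\tau$ into $f_\tau(s)$. Lemma~\ref{lem:free} therefore gives
\[
\Big|f_\tau(s)-\E_y\sum_zp_y(z|s)F_\tau(y,z)\Big|\le\eta
\]
for all $s$ and $\tau$. It follows that
\[
\Delta_i\le2\eta+\E_y\sum_z\big|(\widehat\pi_i-\pi_i)\,p_y(z|\cdot)\big|.
\]
The right side involves neither the strategy nor the dimension.

Since $0\le p_y\le1$, the variable $(\widehat\pi_i-\pi_i)p_y(z|\cdot)$ has variance at most $\pi_ip_y(z|\cdot)/k$. These bounds sum over $z$ to $1/k$. By Cauchy--Schwarz, $\E\Delta_i\le2\eta+\sqrt{K'/k}$. It thus suffices that $k\ge K'/\eta^2$, and
\[
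\ln(K'/\eta^2)=O(n_p^2\,m^{n_p}\ln m/\eps^2).
\]
This completes the proof of Theorem~\ref{thm:sub}.\qed

\subsection{Proof of Corollary~\ref{cor:dim}}
Choose $k$ from part (b) with accuracy $\eps/3$. Every free game then has a subgame with at most $k$ inputs per party for which $\Delta\le\eps/3$.

The games with $k$ inputs per party, where zero probabilities are allowed, form a compact set. On this set, $\omega_q$ and each $\omega_q^{(d)}$ are $1$-Lipschitz in the $\ell_1$ norm of the tensor $\pi(\bs)\V(\ba|\bs)$. Also $\omega_q^{(d)}$ increases to $\omega_q$. By Dini's theorem, some $d_0$ satisfies $\omega_q-\omega_q^{(d_0)}\le\eps/3$ on the whole set.

Passing between the game and its subgame changes each of the two values by at most $\eps/3$. This proves the first claim. The second follows from Theorem~\ref{thm:global} with $d=d_0$.\qed

\section{Proof of the Query Lower Bound}\label{app:lower}
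We show that $O(r)$ binary observables can store a table of $2^r$ signs. We then build a game whose quantum value detects whether the signs attached to Alice's inputs agree with a single table.

Let $r\ge3$ be such that $r+1$ is a power of two. Set $\ell=4(r+1)$ and $n=4\ell$. For observables $B_1,\dots,B_n$ and $w\in\{\pm1\}^n$, write $X_w=\frac1n\sum_yw_yB_y$. We denote the normalized trace by $\ntr$.

\subsection{Storing a table in a spectrum}
The construction combines the idea behind Potechin's amortized branching programs~\cite{potechin} with a cyclic Feynman--Kitaev clock~\cite{kitaev}.

\begin{lem}\label{lem:table}
There is a map $w:\{0,1\}^r\to\{\pm1\}^n$ with the following property. For every $c:\{0,1\}^r\to\{\pm1\}$, there are finite-dimensional Hermitian unitaries $B_1,\dots,B_n$ such that, for all $u$,
\[
\ntr|X_{w(u)}|=\mu+c(u)\gamma,\qquad\mu=\frac{\cot(\pi/2\ell)}{\ell^2},\qquad\gamma=\frac{\tan(\pi/2\ell)}{\ell^2}.
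\]
\end{lem}
\begin{proof}
Take one qubit for each $v\in\{0,1\}^r$. Let $T_j$ permute the qubits by flipping the $j$-th bit of $v$. Let $Z_v$ be the Pauli $Z$ on qubit $v$, and let $F$ apply the Pauli $X$ to every qubit with $c(v)=1$. With $T(u)=T_1^{u_1}\cdots T_r^{u_r}$, we have $T(u)Z_0T(u)=Z_u$. Hence
\[
\big(T(u)Z_0T(u)F\big)^2=-c(u)I .
\]
Write the left side as a product $W_{\ell-1}\cdots W_0$ of $\ell$ Hermitian unitaries. Each factor has the form $W_t=P_t+z_t(u)Q_t$. For a factor $T_j^{u_j}$, take $P_t=(I+T_j)/2$, $Q_t=(I-T_j)/2$ and $z_t=(-1)^{u_j}$. For a factor $Z_0$ or $F$, take $P_t=W_t$, $Q_t=0$ and $z_t=1$.

Add a clock register indexed by $t\in\mathbb Z_\ell$, and put $C_t=\ket{t+1}\bra t+\ket t\bra{t+1}$. The $2\ell$ operators $C_t\otimes P_t$ and $C_t\otimes Q_t$ do not depend on $u$, and their spectra lie in $\{0,\pm1\}$. Each such operator $E$ yields two Hermitian unitaries $E\pm(I-E^2)$ with sum $2E$. These are the $n$ observables $B_y$. Set $w_y(u)=1$ for those arising from $P_t$, and $w_y(u)=z_t(u)$ for those arising from $Q_t$. This map does not depend on $c$, and
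\[
X_{w(u)}=\frac1{2\ell}\sum_tC_t\otimes W_t=\frac{U+U^\dagger}{2\ell},\qquad U=\sum_t\ket{t+1}\bra t\otimes W_t .
\]
The unitary $U$ satisfies $U^\ell=-c(u)I$, and $\tr U^j=0$ for $0<j<\ell$. Its eigenvalues are therefore the $\ell$-th roots of $-c(u)$, with equal multiplicities. Since $4$ divides $\ell$,
\[
\sum_{j=0}^{\ell-1}\Big|\cos\frac{(2j+1)\pi}\ell\Big|=2\csc\frac\pi\ell,\qquad
\sum_{j=0}^{\ell-1}\Big|\cos\frac{2j\pi}\ell\Big|=2\cot\frac\pi\ell .
\]
Thus $\ntr|X_{w(u)}|$ equals $2\ell^{-2}\csc(\pi/\ell)$ if $c(u)=1$, and $2\ell^{-2}\cot(\pi/\ell)$ otherwise. These two numbers are $\mu\pm\gamma$.
\end{proof}

\subsection{The games}
Let $K=3\ell^4+1$. Divide $[-1,1]$ into $K$ equal cells and let $\mathcal T$ be the set of midpoints. As $K$ is odd, $0\in\mathcal T$. For $z\in[-1,1]$, the function $\Phi(z)=\frac1K\sum_{t\in\mathcal T}|z-t|$ satisfies
\begin{equation}\label{eq:Phi}
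\frac{1+z^2}2-\frac1{2K^2}\le\Phi(z)\le\frac{1+z^2}2 .
\end{equation}
Indeed, $(1+z^2)/2$ is the mean of $|z-t|$ over $t\in[-1,1]$. The midpoint rule is exact on every cell whose interior avoids $z$. On the remaining cell it underestimates the mean by between $0$ and $1/(2K)$.

Bob's input is $y\in[n]$. Alice's input is a triple $(x,h,t)$, where $x\in[2^{r+1}]$, $h$ is a row of the Sylvester--Hadamard matrix of order $n$, and $t\in\mathcal T$. All of these are uniform and independent. Each $x$ carries a hidden label $(u_x,c_x)\in\{0,1\}^r\times\{\pm1\}$, and each string $u$ occurs for exactly two values of $x$.

Let $\iota=1$ if $h$ is the all-ones row and $t=0$, and let $\iota=0$ otherwise. For outputs $a,b\in\{\pm1\}$, define
\[
3\,\V\big(a,b\,\big|\,(x,h,t),y\big)=(1+\iota c_x)\,a\,\big(h_yw_y(u_x)\,b-t\big)-\iota c_x\mu .
\]
Since $0\le\mu\le1$, we have $|\V|\le1$. Call the game \emph{consistent} if the two occurrences of each $u$ have equal signs, and \emph{split} if they always have opposite signs.

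\subsection{The gap in quantum value}
Describe a strategy by Hermitian contractions $A_{x,h,t}$ and $B_y$. Abbreviate $X=X_{h\circ w(u_x)}$, where $\circ$ is the entrywise product. Then
\[
3J=\E_{x,h,t}\Big[(1+\iota c_x)\bra\psi A_{x,h,t}\otimes(X-tI)\ket\psi-\iota c_x\mu\Big].
\]
The columns of the Hadamard matrix are orthogonal, so
\begin{equation}\label{eq:square}
\E_hX^2=\frac1{n^2}\sum_yB_y^2\preceq\frac In,
\end{equation}
with equality when the $B_y$ are unitary.

\paragraph{Split games.}
We have $1+\iota c_x\ge0$ and $A_{x,h,t}\otimes(X-tI)\preceq I\otimes|X-tI|$. After this bound is applied, the terms containing $c_x$ cancel between the two occurrences of each $u$. By~\eqref{eq:Phi} and~\eqref{eq:square}, every strategy satisfies
\[
3J\le\E_{x,h}\bra\psi I\otimes\Phi(X)\ket\psi\le\frac12+\frac1{2n}.
\]

\paragraph{Consistent games.}
Here $c_x=c(u_x)$ for some table $c$. Bob uses the observables of Lemma~\ref{lem:table}, and the state is maximally entangled. Alice uses the transpose of $\operatorname{sgn}(X-tI)$, with $\operatorname{sgn}0=1$. Each correlator then equals $\ntr|X-tI|$. Since $\iota=1$ with probability $1/(nK)$,
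\[
3J=\E_{x,h}\ntr\,\Phi(X)+\frac1{nK}\,\E_u\,c(u)\big(\ntr|X_{w(u)}|-\mu\big)
\ge\frac12+\frac1{2n}-\frac1{2K^2}+\frac\gamma{nK}.
\]
Now $\gamma/n\ge\pi/(8\ell^4)$ and $3\ell^4\le K\le4\ell^4$. The quantum values of the two kinds of game are therefore separated by at least
\[
\frac1{3K}\Big(\frac\pi{8\ell^4}-\frac1{6\ell^4}\Big)\ge\frac1{60\,\ell^8}.
\]

\subsection{Indistinguishability}
Choose the two-to-one map $x\mapsto u_x$ uniformly at random. Choose the signs uniformly, subject to the game being consistent or being split. Let each query reveal the whole label of the index $x$ that it involves, which only helps the procedure.

As long as the queried indices have distinct strings $u_x$, the revealed signs are independent and uniform in both cases. The two experiments can thus be coupled to agree until a string repeats. After $j$ indices with distinct strings, a new index repeats one of them with probability $j/(2^{r+1}-j)$. With $q\le2^{r/2-1}$ queries, a repeat occurs with probability at most $q^2/2^{r+1}\le1/8$. The two output distributions are then within $1/8$ in total variation.

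If $\eps<1/(120\,\ell^8)$, however, an estimate to within $\eps$ identifies the kind of game. Success probability $2/3$ forces a total variation distance of at least $1/3$, so $q>2^{r/2-1}$. The largest admissible $r$ is $\Theta(\eps^{-1/8})$, which proves Theorem~\ref{thm:lower}.\qed

\end{document}
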